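\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\vep}{\varepsilon}
\newcommand{\PT}{{$\cal PT$}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Merging and stabilization of nonlinear modes of arbitrary order\\
in the harmonic \PT-symmetric potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the cubic Schr\"odinger equation with the potential
$x^2-2i\alpha x$. We prove that for large $\alpha$ all the families of
nonlinear modes bifurcating from the linear levels $n\le(1/4-\delta)\alpha^2$,
with any fixed $\delta>0$, are parts of one analytic curve, and we find the
shape of this curve. We also prove the conjecture of Zezyulin and Konotop that
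every family is stable in the linear limit above a critical value
$\alpha_n^{cr}$, with control of the whole spectrum of the linearization. For
large $n$ we obtain the sharp law
$\alpha_n^{cr}=c_1(2n+1)^{1/2}-c_2(2n+1)^{-1/6}+\cO(n^{-1/2})$ with explicit
constants $c_1\approx1.745$ and $c_2\approx1.21$.
\end{abstract}

\maketitle

\section{Introduction}

A Schr\"odinger operator with balanced gain and loss can have a real
spectrum~\cite{BB}, and its nonlinear extensions can support continuous
families of stationary modes~\cite{KYZ}. One of the simplest such
\PT-symmetric operators is the harmonic oscillator shifted into the complex
plane~\cite{Znojil}. Its eigenvalues do not depend on the shift $\alpha$, but
for $\alpha\neq0$ the norm of its $m$th spectral projection grows
exponentially in $\sqrt m$~\cite{MSV}.

The nonlinear modes of this oscillator were studied by Zezyulin and
Konotop~\cite{ZK12}, who reported two effects. First, their computations for
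$\alpha=1$ and $\alpha=2$ showed that families born at different linear levels
can join. Second, they examined the splitting of the double eigenvalues of the
stability problem, which destabilizes excited modes in a real
trap~\cite{ZAKP}. For the levels $n\le5$ they found that the splitting is real
when $\alpha$ exceeds a critical value $\alpha_n^{cr}$, and they conjectured
the same for all $n$.

Since then, the local bifurcation from a simple eigenvalue has been justified
in a general setting~\cite{DS}. The stability diagrams of the low levels have
been extended to nonlocal media~\cite{ZK16}, where stabilization at large
$\alpha$ was again left as a conjecture. Other studies of the model concern the
Thomas--Fermi limit~\cite{GP}, the Krein signature~\cite{CP}, and dipole
oscillations~\cite{MZ}. Pairwise coalescence of modes has also been observed
for localized gain and loss~\cite{AKFC}. To our knowledge, however, the merging
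found in~\cite{ZK12} has not been proved for any pair of levels, and neither
the existence nor the size of $\alpha_n^{cr}$ is known for general $n$.

Here we show that both effects are governed by a saddle point in the complex
plane of the coordinate. This allows us to prove that about $\alpha^2/4$
families merge into one curve (Theorem~\ref{t:merge}), to prove the conjecture
of~\cite{ZK12} for the full spectrum (Theorem~\ref{t:stab}), and to find
$\alpha_n^{cr}$ with an error that vanishes as $n\to\infty$
(Theorem~\ref{t:crit}).

Section~\ref{s:model} states the problem, and Sec.~\ref{s:lin} collects
estimates for the linear modes. Merging is treated in Sec.~\ref{s:merge} and
stability in Sec.~\ref{s:stab}. Section~\ref{s:concl} summarizes the results
and their limitations.

\section{The model}
\label{s:model}

We consider the equation
\begin{equation}
iq_z=-q_{xx}+(x^2-2i\alpha x)q-\sigma|q|^2q,\qquad\alpha\ge0,
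\end{equation}
in a focusing ($\sigma=1$) or defocusing ($\sigma=-1$) medium. The
substitution $q=w(x)e^{i(b-\alpha^2)z}$ with real $b$ gives
\begin{equation}
\label{stat}
H_\alpha w+bw=\sigma|w|^2w,\qquad H_\alpha=-\partial_x^2+(x-i\alpha)^2 .
\end{equation}
A nonlinear mode is a nonzero solution in $\cD=\{w\in H^2:\ x^2w\in L^2\}$
that is \PT\ symmetric, $w(-x)=w^*(x)$. Its energy flow is $U=\int|w|^2dx$.

Integrals without limits are taken over $\mathbb R$. The letters $c$ and $C$
denote positive constants that do not depend on the asymptotic parameter, and
$A\asymp B$ means $cB\le A\le CB$.

\section{Linear modes}
\label{s:lin}

The operator $H_\alpha$ has maximal domain $\cD$, compact resolvent, and
algebraically simple eigenvalues $2n+1$, $n=0,1,\ldots$~\cite{MSV}. The linear
levels are therefore $\tilde b_n=-(2n+1)$. We also need solutions between the
levels. For $\nu\ge-1/2$ let
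\begin{equation}
f_\nu(s)=\frac{e^{i\pi\nu/2}D_\nu(-i\sqrt2\,s)}{\pi^{1/4}\sqrt{\Gamma(\nu+1)}},
\qquad f_\nu''=(s^2+2\nu+1)f_\nu ,
\end{equation}
where $D_\nu$ is the parabolic cylinder function. Its standard
asymptotics~\cite{Olver} gives, locally uniformly in $\nu$,
\begin{equation}
\label{large}
f_\nu(s)=\frac{(\sqrt2\,s)^\nu e^{s^2/2}}{\pi^{1/4}\sqrt{\Gamma(\nu+1)}}
\,[1+\cO(s^{-2})],\qquad s\to\infty,\quad0\le\arg s\le\pi/2 .
\end{equation}
The Wronskian of $f_\nu$ and $f_\nu^*$ is constant on the real axis. Since
$D_\nu(0)D_\nu'(0)=-\sqrt{\pi/2}/\Gamma(-\nu)$, we have
\begin{equation}
\label{wronsk}
\im(f_\nu^*f_\nu')=-\pi^{-1}\sin\pi\nu,\qquad s\in\mathbb R .
\end{equation}

For an integer index, $f_n(s)=i^n\psi_n(-is)$, where $\psi_n$ is the
normalized Hermite function. Thus $f_n$ is $e^{s^2/2}$ times a real polynomial
of degree $n$ with positive leading coefficient, and $|f_n|\le1$ on the
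imaginary axis. The \PT-symmetric eigenfunctions of $H_\alpha$ are
\begin{equation}
\label{phi}
\phi_n(x)=f_n(\alpha+ix),\qquad\int\phi_n\phi_m\,dx=(-1)^n\delta_{nm}.
\end{equation}

To obtain estimates uniform in the index, take a large parameter $N$ and set
\[
s=\sqrt N\zeta,\quad\zeta=\xi+i\eta,\quad\lambda=\frac{2\nu+1}{N},\quad
r_\lambda(\zeta)=\sqrt{\zeta^2+\lambda},\quad
S_\lambda(\zeta)=\int_0^\zeta r_\lambda(\tau)\,d\tau ,
\]
with the principal branch of the root. The number $r=\re r_\lambda$ satisfies
$(r^2-\xi^2)(1+\eta^2/r^2)=\lambda$. Hence
\begin{equation}
\label{root}
|\xi|\le\re r_\lambda(\zeta)\le r_\lambda(\xi),\qquad
\partial_\eta\re S_\lambda(\zeta)=-\frac{\xi\eta}{\re r_\lambda(\zeta)},
\end{equation}
and consequently
\begin{equation}
\label{ridge}
\re S_\lambda(\xi+i\eta)\le S_\lambda(\xi)-\frac{\xi\eta^2}{2r_\lambda(\xi)},
\qquad\xi>0 .
\end{equation}
The next lemma is a form of the Plancherel--Rotach asymptotics.

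\begin{lemma}
\label{l:wkb}
(i) Fix $\delta>0$. Uniformly for $0\le\lambda\le2$, $\xi\ge\delta$, and
$\eta\ge0$,
\begin{equation}
\label{wkb}
f_\nu(\sqrt N\zeta)=C_\nu N^{-1/4}r_\lambda(\zeta)^{-1/2}
e^{NS_\lambda(\zeta)}[1+\cO(N^{-1})],\qquad
C_\nu^2=\frac{[(\nu+\frac12)/e]^{\nu+1/2}}{\sqrt{2\pi}\,\Gamma(\nu+1)}\asymp1 .
\end{equation}
(ii) If $\nu=m$ is an integer and $1\le\lambda\le2$, then
$f_m(s)=g_m(s)+(-1)^mg_m(-s)$, where $g_m$ is entire and obeys (\ref{wkb})
uniformly in the rectangle $|\xi|\le1/2$, $|\eta|\le\eta_0:=\sqrt3/2$.
\end{lemma}

\begin{proof}
We apply the Liouville--Green theorem~\cite[Ch.~6, Thm.~11.1]{Olver} to
$y''=N^2r_\lambda^2y$. If $\re S_\lambda$ is nondecreasing along a path coming
from infinity, then the solution recessive there is proportional to
$r_\lambda^{-1/2}e^{NS_\lambda}(1+\epsilon)$. Here $|\epsilon|\le e^{V/N}-1$,
and $V$ is the integral of $|r_\lambda^{-1/2}(r_\lambda^{-1/2})''|$ along the
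path.

For (i) take vertical paths from $\xi+i\infty$, which are admissible by
(\ref{root}). On them $|r_\lambda|\asymp|\zeta|$, so $V\le C$. Comparison with
(\ref{large}) gives $C_\nu$. For (ii) take horizontal paths from
$-\infty+i\eta$. They stay away from the turning points $\pm i\sqrt\lambda$
and yield a solution $g_m$. The solution $g_m(s)+(-1)^mg_m(-s)$ has the parity
of $f_m$ and is therefore proportional to it. Comparison with (i) at
$\zeta=1/2$ fixes the constant.
\end{proof}

Complex conjugation on the physical line $s=\alpha+ix$ continues analytically
to the operation
\[
f^\#(s)=[f(2\alpha-s^*)]^* .
\]
For four indices $\nu_i$ with $\lambda_i=(2\nu_i+1)/N\le2$ put
\[
\Pi=f_{\nu_1}f_{\nu_2}f_{\nu_3}f_{\nu_4}^\#,\qquad
\Phi(\zeta)=\sum_{i=1}^3S_{\lambda_i}(\zeta)+S_{\lambda_4}(a-\zeta),\qquad
a=\frac{2\alpha}{\sqrt N}.
\]
If the indices are integers, Cauchy's theorem gives, for every real $s$,
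\begin{equation}
\label{shift}
\int\phi_{\nu_1}\phi_{\nu_2}\phi_{\nu_3}\phi_{\nu_4}^*\,dx
=\int\Pi(s+it)\,dt=2\re\int_0^\infty\Pi(s+it)\,dt .
\end{equation}

\begin{lemma}
\label{l:lap}
Let $s=\sqrt N\xi$ with $\delta\le\xi\le a/2$. Then
$|\Pi(s+it)|\le C|\Pi(s)|e^{-ct^2}$ for $t\ge0$. If also $\Phi'(\xi)=0$, then
\begin{equation}
\label{lap}
2\re\int_0^\infty\Pi(s+it)\,dt
=|\Pi(s)|\sqrt{2\pi/\Phi''(\xi)}\;[1+\cO(N^{-1})].
\end{equation}
Both estimates are uniform in $\lambda_i$, $\xi$, and $a$.
\end{lemma}

\begin{proof}
The first estimate follows from (\ref{ridge}) and (\ref{wkb}). We also have
$\Phi''(\xi)\ge c$. On the line of integration, the derivatives of $\Phi$ of
order at least two and the logarithmic derivatives of the prefactor are
bounded independently of $a$. Laplace's method therefore applies uniformly.
\end{proof}

\section{Bifurcations and merging of nonlinear modes}
\label{s:merge}

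By bifurcation from a simple eigenvalue~\cite{CR,DS}, the small modes with $b$
close to $\tilde b_n$ form, for each $\sigma$, a unique branch
\begin{equation}
\label{local}
w=\vep\phi_n+\cO(\vep^3),\qquad
b=\tilde b_n+(-1)^n\sigma\vep^2\int|\phi_n|^2\phi_n^2\,dx+\cO(\vep^4).
\end{equation}
We call it the $n$th family. For large $\alpha$ it can be continued all the
way to the neighboring levels.

\begin{theorem}
\label{t:merge}
Fix $0<\lambda_0<1/2$ and let $\alpha$ be sufficiently large. For
$-\lambda_0\alpha^2\le b\le0$ there exist a real number $\gamma(b)$ and a
nonzero \PT-symmetric function $w^{(b)}\in\cD$, both real-analytic in $b$, such
that $w=|\gamma|^{1/2}w^{(b)}$ solves (\ref{stat}) with
$\sigma=\operatorname{sgn}\gamma$. The zeros of $\gamma$ are simple and are
exactly the levels $\tilde b_n$ in this interval. Near each of them the curve
coincides with the $n$th family. With $b=-(2\nu+1)=-\lambda\alpha^2$, uniformly
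in $b$,
\begin{equation}
\label{snake}
\sigma U=-\frac{2\alpha\sin\pi\nu}{\pi C_\nu^2}
\left[\frac{(9-16\lambda)(\xi_0^2+\lambda)^3}{1+\lambda}\right]^{1/4}
e^{-\alpha^2E(\lambda)}\,[1+\cO(\alpha^{-2})],
\end{equation}
where $\xi_0=(\sqrt{9-16\lambda}-1)/4$ and
$E(\lambda)=3S_\lambda(\xi_0)+S_\lambda(2-\xi_0)-2S_\lambda(1)>0$.
\end{theorem}

Thus the levels $n$ and $n+1$ are joined by an arc of defocusing modes if $n$
is even, and by an arc of focusing modes if $n$ is odd.

\begin{proof}
We construct a solution that decays as $x\to+\infty$ and then impose the
symmetry. On the physical line the symmetry condition involves an
exponentially small oscillatory integral, so we move the condition to the
saddle point of that integral.

Take $N=\alpha^2$, so that $a=2$, and let $f=f_\nu$ and $\Pi=f^3f^\#$. The
equation $\Phi'=3r_\lambda(\xi)-r_\lambda(2-\xi)=0$ has the root $\xi_0$, and
$c\le\xi_0\le1/2$ because $\lambda\le\lambda_0<1/2$. Put
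\[
s_0=\alpha\xi_0,\qquad R=|f(s_0)f(2\alpha-s_0)|,\qquad
\Sigma=\{s_0\le\re s\le2\alpha-s_0,\ \im s\ge0\}.
\]
The operation $\#$ preserves the functions analytic in $\Sigma$. By
(\ref{wkb}), $f$ has no zeros in $\Sigma$. By (\ref{root}), (\ref{wkb}), and
the convexity of $S_\lambda$ on the positive axis,
\begin{equation}
\label{bounds}
|f(s+it)|\le C|f(s)|e^{-ct^2},\qquad|(ff^\#)(s+it)|\le CRe^{-ct^2}
\qquad(s\in\Sigma,\ t\ge0).
\end{equation}
Moreover, $|f(s)|\le C|f(s')|$ for real $s\le s'$ in $\Sigma$.

\emph{Decaying solution.} With $w(x)=|\gamma|^{1/2}W(\alpha+ix)$,
Eq.~(\ref{stat}) for $x\ge0$ is the restriction to $\re s=\alpha$ of
\begin{equation}
\label{Weq}
W''=(s^2+2\nu+1)W+\gamma W^2W^\# .
\end{equation}
Set $W=fy$ and $G=\Pi\,y^2y^\#$, and consider the equation
\begin{equation}
\label{volt}
y(s)=1-\gamma\int_0^\infty\!\!\int_0^\infty
\frac{G(s+it+it')}{f^2(s+it)}\,dt'\,dt
\end{equation}
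for bounded continuous functions on $\Sigma$ that are analytic inside. By
(\ref{bounds}), the kernel multiplying $y^2y^\#$ is at most
$CRe^{-c(t+t')^2}$ in modulus. For real $\gamma$ with $|\gamma|R$ small, the
right-hand side is thus a contraction of the ball $\sup|y-1|\le1/2$. Its fixed
point satisfies $y=1+\cO(\gamma R)$ and $\partial_\gamma y=\cO(R)$.
Differentiation gives
\begin{equation}
\label{yprime}
f^2(s)y'(s)=-i\gamma\int_0^\infty G(s+it)\,dt,\qquad(f^2y')'=\gamma G .
\end{equation}
Hence (\ref{Weq}) holds in $\Sigma$, up to the boundary.

\emph{Symmetry.} On the real segment $[s_0,2\alpha-s_0]$ write
$W=|W|e^{i\theta}$. Equation (\ref{Weq}) implies
\[
(|W|^2\theta')'=\gamma|W|^2\,|WW^\#|\,\sin[\theta(s)-\theta(2\alpha-s)].
\]
Suppose that $\theta'(s_0)=0$. We integrate from $s_0$, bound the sine by
$2\alpha\max|\theta'|$, and use $|W(s)|\le C|W(s')|$ for $s\le s'$. This gives
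\[
\max|\theta'|\le C\alpha^2|\gamma|R\,\max|\theta'| .
\]
If $\alpha^2|\gamma|R$ is small, $\theta$ is therefore constant. After
multiplying $W$ by $e^{-i\theta}$, we find that $w(0)$ is real and $w_x(0)$ is
imaginary. The rule $w(-x)=w^*(x)$ then extends $w$ to a solution of
(\ref{stat}) on the whole axis with Gaussian decay.

\emph{Amplitude.} It remains to solve $\theta'(s_0)=0$. By (\ref{wronsk}) and
(\ref{yprime}), this equation reads
\begin{equation}
\label{scalar}
\gamma K(\gamma)=-\frac{\sin\pi\nu}{\pi},\qquad
K(\gamma)=\re\left[\frac{f^*(s_0)}{f(s_0)y(s_0)}
\int_0^\infty G(s_0+it)\,dt\right].
\end{equation}
Let $\mathcal A=|f(s_0)|^2R\sqrt{2\pi/\Phi''(\xi_0)}$. Since
$\arg f(s_0)=\cO(\alpha^{-2})$, Lemma~\ref{l:lap} gives
$K(0)=\frac12\mathcal A\,[1+\cO(\alpha^{-2})]$ and
$|K'(\gamma)|\le CR\mathcal A$. On the interval $|\gamma|\le1/\mathcal A$ we
have
\[
|\gamma|R\le C|f(s_0)|^{-2}\le Ce^{-c\alpha^2},
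\]
so both smallness assumptions made above hold. On this interval the derivative
of $\gamma K$ is $\frac12\mathcal A\,[1+\cO(\alpha^{-2})]$. As $1/\pi<1/2$,
Eq.~(\ref{scalar}) has exactly one root there,
\begin{equation}
\label{gamma}
\gamma=-\frac{2\sin\pi\nu}{\pi\mathcal A}\,[1+\cO(\alpha^{-2})].
\end{equation}
Laplace's method also gives
$U=|\gamma|\,|f(\alpha)|^2\sqrt\pi(1+\lambda)^{1/4}[1+\cO(\alpha^{-2})]$.
Substituting (\ref{wkb}) and
$\Phi''(\xi_0)=2\sqrt{9-16\lambda}/[3r_\lambda(\xi_0)]$, we obtain
(\ref{snake}). Convexity of $S_\lambda$ gives $E\ge2S_\lambda(\xi_0)>0$.

All the estimates persist if $\Sigma$ is widened by $\cO(1/\alpha)$, so one
half-strip serves for all $b$ near a given value. The kernel of (\ref{volt}) is
analytic in $\nu$, because (\ref{large}) is locally uniform for complex $\nu$
as well. The implicit function theorem, applied to (\ref{volt}) and
(\ref{scalar}), now gives analyticity in $b$. Finally, as $b$ passes through
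$\tilde b_n$, the function $\gamma$ changes sign and $w$ passes through zero in
$\cD$. By local uniqueness the curve coincides there with (\ref{local}), for
both signs of $\sigma$.
\end{proof}

For bounded $\nu$ we may use (\ref{large}) in place of (\ref{wkb}), and
(\ref{snake}) reduces to
\begin{equation}
\label{simple}
\sigma U=\frac{2\sqrt{2\pi}}{\Gamma(-\nu)}
\left(\frac{8}{3\alpha^2}\right)^{\nu}e^{-\alpha^2/2}\,[1+\cO(\alpha^{-2})].
\end{equation}
At $\nu=0$ and $\nu=1$ the slopes $db/d(\sigma U)$ given by (\ref{simple}) are
$e^{\alpha^2/2}/\sqrt{2\pi}$ and $-3\alpha^2e^{\alpha^2/2}/(8\sqrt{2\pi})$.
They agree, for large $\alpha$, with the exact slopes found in~\cite{ZK12}.

\section{Stability of the small-amplitude modes}
\label{s:stab}

\subsection{Stabilization of every family}

Perturbations of a mode of the form $ue^{i\omega z}+v^*e^{-i\omega^*z}$ lead to
the eigenvalue problem $\mathbf L(u,v)^T=\omega(u,v)^T$ on $\cD^2$, where
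\begin{equation}
\mathbf L=\begin{pmatrix}
-H_\alpha-b+2\sigma|w|^2&\sigma w^2\\
-\sigma(w^*)^2&H_{-\alpha}+b-2\sigma|w|^2
\end{pmatrix}.
\end{equation}
The spectrum is discrete and is invariant under $\omega\to\pm\omega^*$. We call
the $n$th family \emph{stable in the linear limit} if the whole spectrum is
real for all sufficiently small $\vep$. We define $\alpha_n^{cr}$ as the
infimum of those $\alpha_0\ge0$ for which this holds at every
$\alpha>\alpha_0$.

We first recall the splitting analysis of~\cite{ZK12}, in the normalization
(\ref{phi}). At $\vep=0$ the eigenvalues are the even integers. They are
simple, except for $\omega=2j$ with $|j|\le n$. These have the two eigenvectors
$(\phi_{n-j},0)^T$ and $(0,\phi_{n+j}^*)^T$. Introduce the real numbers
\begin{equation}
A_m=\int|\phi_n|^2\phi_m^2\,dx,\qquad
B_m=\int\phi_n^2\phi_m\phi_{2n-m}^*\,dx .
\end{equation}
By (\ref{local}) and degenerate perturbation theory~\cite{Kato}, the eigenvalue
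$2j$ splits into $2j+\sigma\vep^2\mu_\pm+o(\vep^2)$, where $\mu_\pm$ are the
eigenvalues of
\[
(-1)^{n+j}\begin{pmatrix}
2A_{n-j}-(-1)^jA_n&B_{n-j}\\
-B_{n+j}&(-1)^jA_n-2A_{n+j}
\end{pmatrix}.
\]
Thus $(\mu_+-\mu_-)^2=4\Delta_j$, where
\begin{equation}
\label{Delta}
\Delta_j=T_j^2-B_{n-j}B_{n+j},\qquad T_j=A_{n+j}+A_{n-j}-(-1)^jA_n .
\end{equation}

This calculation concerns finitely many eigenvalues. Since the spectral
projections of $H_\alpha$ are not uniformly bounded, it does not exclude
complex eigenvalues that escape to infinity as $\vep\to0$. The next theorem
rules them out.

\begin{theorem}
\label{t:stab}
Let $\sigma=\pm1$. The $n$th family is stable in the linear limit if
$\Delta_j>0$ for all $1\le j\le n$, and it is unstable if some $\Delta_j<0$.
For every $n$ the critical value $\alpha_n^{cr}$ is finite.
\end{theorem}

\begin{proof}
If $\Delta_j<0$, then $\mu_\pm$ are not real, and the family is unstable.
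Suppose that all $\Delta_j>0$. In this proof the constants may depend on $n$
and $\alpha$. Fix an odd integer $\Omega>4\alpha^2+2n+2$.

\emph{The strip $|\re\omega|\le\Omega$.} The numerical ranges of
$H_{\pm\alpha}$ lie in the parabola
$(\im\omega)^2\le4\alpha^2(\re\omega+\alpha^2)$. Hence, for small $\vep$, the
eigenvalues in the strip lie in a fixed compact set, where ordinary
perturbation theory applies. The simple eigenvalues remain real by the symmetry
$\omega\to\omega^*$. Each nonzero double eigenvalue splits into two with
different real parts, which are real for the same reason. One of the two
eigenvalues near the origin equals zero, with eigenvector $(w,-w^*)^T$, so the
other is real too.

\emph{Analyticity of the modes.} We use a weighted estimate of Agmon
type~\cite{Agmon} in Fourier space. Write $u=\int e^{ipx}\hat u(p)\,dp$, so
that $H_\beta$ becomes $p^2-(\partial_p-\beta)^2$. For $M\ge0$ let
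\[
\varphi(p)=\alpha\min(|p|,M),\qquad|u|_M=\|e^\varphi\hat u\|_{L^2},\qquad
\|u\|_M=\|(1+p^2)^{1/2}e^\varphi\hat u\|_{L^2}.
\]
The function $\varphi$ is even and subadditive. So these norms are invariant
under conjugation, and $|uv|_M\le\sqrt\pi\,\|u\|_M|v|_M$ by Young's inequality.
For $y=e^\varphi\hat u$ one has
\[
\re\langle y,e^\varphi\widehat{H_\beta u}\rangle
=\|py\|^2+\|y'\|^2-\|(\beta+\varphi')y\|^2 .
\]
Therefore
\begin{equation}
\label{agmon}
\|u\|_M^2\le(1+4\alpha^2)|u|_M^2+|u|_M\,|H_{\pm\alpha}u|_M .
\end{equation}
Separating large and bounded $p$, we also have, for any $C$, the bound
$C|u|_M^2\le\frac12\|u\|_M^2+C'|u|_0^2$ with $C'$ independent of $M$.

For the mode (\ref{local}), these inequalities and Eq.~(\ref{stat}) give
$\|w\|_M^2\le C\vep^2+2\pi\|w\|_M^4$. The norm $\|w\|_M$ is continuous in $M$
and is $\cO(\vep)$ at $M=0$. Hence it is $\cO(\vep)$ uniformly in $M$, and
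$\|e^{\alpha|p|}\hat w\|_{L^1}=\cO(\vep)$. For an eigenvector of $\mathbf L$,
Eq.~(\ref{agmon}) now gives
$\|u\|_M^2+\|v\|_M^2\le C_\omega(|u|_M^2+|v|_M^2)$. Absorbing the right-hand
side as before and letting $M\to\infty$, we get
$e^{\alpha|p|}(\hat u,\hat v)\in L^2$.

\emph{The half-planes $|\re\omega|\ge\Omega$.} It follows that every eigenvalue
of $\mathbf L$ is an eigenvalue of the operator on $\cD^2$ obtained by
conjugation with $e^{-\alpha p}$, that is, by the shift $x\to x+i\alpha$ in
both components. This operator is
\[
\mathbf L^+=\operatorname{diag}(2n+1-H_0,\ H_{-2\alpha}-2n-1)+\cO(\vep^2),
\]
where the remainder is estimated in the operator norm. Let
$\re\omega\le-\Omega$. The first block is self-adjoint. The resolvent of the
second block has norm at most $1$, since $\re H_{-2\alpha}\ge-4\alpha^2$.
Outside the disks of radius $1/2$ about the even integers, the unperturbed
resolvent thus has norm at most $2$. So for small $\vep$ the spectrum of
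$\mathbf L^+$ in this half-plane consists of one simple eigenvalue in each
disk. Since $\hat w$ is real, $\mathbf L^+$ commutes with conjugation in
Fourier space, and these eigenvalues are real. The half-plane
$\re\omega\ge\Omega$ follows from the symmetry $\omega\to-\omega^*$ of
$\mathbf L$. This proves the criterion.

\emph{Large $\alpha$.} On the line $s=\alpha/2+it$ the Gaussian factors in
(\ref{shift}) combine to $e^{3\alpha^2/2-2t^2}$. The overlap (\ref{shift}) is
therefore $e^{3\alpha^2/2}$ times a polynomial in $\alpha$ of degree
$\sum\nu_i$ with positive leading coefficient. This degree is $4n\pm2j$ for
$A_{n\pm j}$, and it is $4n$ for $A_n$ and $B_{n\pm j}$. Thus
$e^{-3\alpha^2}\Delta_j$ is a polynomial of degree $8n+4j$ with positive
leading coefficient, and all $\Delta_j$ are positive for large $\alpha$.
\end{proof}

With $k=n-j$ this degree is $12n-4k$, the value observed for $n\le5$
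in~\cite{ZK12}. A similar dominance of the diagonal entries was used
in~\cite{ZK16} for a real trap with strong nonlocality.

\subsection{The critical value}

In this subsection $N=2n+1$. The overlap $A_{n+j}$ has the phase
\begin{equation}
\Phi_\lambda(\zeta)=S_1(\zeta)+2S_\lambda(\zeta)+S_1(a-\zeta),\qquad
\lambda=1+2j/N\in[1,2),
\end{equation}
with third derivative
\begin{equation}
\label{third}
\Phi_\lambda'''(\zeta)=r_1(\zeta)^{-3}+2\lambda r_\lambda(\zeta)^{-3}
-r_1(a-\zeta)^{-3}.
\end{equation}
Two real saddle points of $\Phi_2$ are born when $a$ reaches
\begin{equation}
\label{astar}
a_*=\min_{\xi\in\mathbb R}\left\{\xi+
\Big[\big(\sqrt{\xi^2+1}+2\sqrt{\xi^2+2}\big)^2-1\Big]^{1/2}\right\}
\approx3.489 .
\end{equation}
The minimum is attained at $\xi_*\approx-0.426$. Let
\[
\chi=\frac{r_1(a_*-\xi_*)}{a_*-\xi_*}
\left[\tfrac12\Phi_2'''(\xi_*)\right]^{1/3}_{a=a_*}\approx1.033,
\]
and let $-\rho\approx-2.338$ be the first zero of the Airy function.

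\begin{theorem}
\label{t:crit}
For $\sigma=\pm1$, as $n\to\infty$,
\begin{equation}
\label{crit}
\alpha_n^{cr}=\frac{a_*}{2}(2n+1)^{1/2}-\frac{\rho\chi}{2}(2n+1)^{-1/6}
+\cO(n^{-1/2}).
\end{equation}
\end{theorem}

\begin{proof}
Put $a_N=a_*-\rho\chi N^{-2/3}$. All the estimates below are uniform for
$a\ge a_N-N^{-2/3}$ and $1\le j\le n$. We shall see that in this range the
instability is caused by a zero of $A_{2n}$.

\emph{1. Saddle points.} Let $1\le\lambda\le2$ and $a\ge3.45$. By
(\ref{third}), $\Phi_\lambda'$ is strictly convex on $\xi\le a/2$. Also
$\Phi_\lambda'(a/2)>0$, $\Phi_\lambda''(0)>0.9$, and
$\Phi_\lambda''(-\frac12)<1-5^{-1/2}-\frac23<0$. Hence on $\xi\le a/2$ the
function $\Phi_\lambda'$ attains its minimum $h(\lambda,a)$ at a point
$\xi_c\in(-\frac12,-c)$, and
\begin{equation}
\label{hder}
\partial_\lambda h=\frac1{r_\lambda(\xi_c)}>0,\qquad
\partial_ah=-\frac{a-\xi_c}{r_1(a-\xi_c)}<0 .
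\end{equation}
The Cauchy--Schwarz inequality gives $r_1\ge0.4|\xi|+\sqrt{0.84}$ and
$r_2\ge0.3|\xi|+\sqrt{1.82}$. Therefore
$r_1(\xi)+2r_2(\xi)>|\xi|+3.6>r_1(3.45-\xi)$, which shows that $a_*>3.45$. By
(\ref{astar}), $h(2,a_*)=0$.

If $h\le0$, let $\xi_\lambda$ be the zero of $\Phi_\lambda'$ in $[\xi_c,a/2)$.
If $h>0$, let $\xi_\lambda=\xi_c$. Set
$F(\lambda,a)=\Phi_\lambda(\xi_\lambda)$. By (\ref{hder}), the case $h>0$
occurs in our range only when $h$, $a_*-a$, and $2-\lambda$ are all
$\cO(N^{-2/3})$.

We have $\Phi_\lambda(0)=S_1(a)$ and
$\Phi_\lambda'(0)\le1+2\sqrt2-3.59<0.24$. Convexity of $\Phi_\lambda'$ then
shows that, whenever $\xi_\lambda\le0$,
\begin{equation}
\label{Flow}
F\ge S_1(a)-0.12,\qquad\text{and}\qquad F\ge S_1(a)-0.06\ \text{ if }h\le0 .
\end{equation}
On the other hand, $-\Phi_1'(\xi)\ge0.59-\xi-\frac32\xi^2>0$ on $[0,\frac13]$.
Thus $\xi_1>\frac13$, and integration gives $F(1,a)<S_1(a)-0.12$.

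We claim that
\begin{equation}
\label{gap}
F(\lambda,a)-F(1,a)\ge c(\lambda-1).
\end{equation}
Where $h<0$, we have $\partial_\lambda F=\arsinh(\xi_\lambda/\sqrt\lambda)$,
and $\xi_\lambda$ decreases with $\lambda$ and increases with $a$. So
$F(\cdot,a_*)$ starts with positive slope, first increases, and then
decreases. We have just shown that $F(2,a_*)>F(1,a_*)+0.06$. This proves
(\ref{gap}) at $a=a_*$. It follows for $a>a_*$ by monotonicity of
$\xi_\lambda$ in $a$, and for $a$ slightly below $a_*$ by continuity of the
difference quotient.

\emph{2. The overlaps other than $A_{n+j}$.} We apply Lemma~\ref{l:lap} on the
line through $\xi_1$. Since $3r_1(\xi_1)=r_1(a-\xi_1)\asymp a$, all the
prefactors there are comparable. For $\xi>0$ the function $S_\lambda(\xi)$ is
increasing and concave in $\lambda$. Hence
\begin{equation}
\label{others}
A_n\asymp N^{-1}a^{-2}e^{NF(1,a)},\qquad|A_{n-j}|\le CA_n,\qquad
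|B_{n-j}B_{n+j}|\le CA_n^2 .
\end{equation}
The phase of any $B_m$ satisfies $\Phi'(0)\le2+\sqrt2-a<-0.03$,
$|\Phi''|\le4$, and $\Phi'(a/2)>0$. It therefore has a saddle point in
$[0.007,a/2]$, and (\ref{lap}) gives
\begin{equation}
\label{Bpos}
B_m>0,\qquad0\le m\le2n .
\end{equation}

\emph{3. The overlap $A_{n+j}$.} We prove that
\begin{align}
A_{n+j}&\ge cN^{-1}a^{-2}e^{NF(\lambda,a)}&&\text{if }h\le0,\label{Alow}\\
A_{n+j}&=QN^{-5/6}e^{NF(\lambda,a)}\big[\Ai(-X)+\cO(N^{-1/3})\big]
&&\text{if }h>0,\label{Aairy}
\end{align}
where $Q\asymp1$ and $X=N^{2/3}[2/\Phi_\lambda'''(\xi_c)]^{1/3}h$. Fix a small
$\delta>0$. If $\xi_\lambda\ge\delta$, then (\ref{Alow}) follows from
(\ref{lap}). Suppose that $\xi_\lambda<\delta$. Then $a$ is bounded, because
$\Phi_\lambda'(\delta)>0$.

Take $s=0$ in (\ref{shift}). By (\ref{ridge}),
$\re S_1(a-i\eta)\le S_1(a)-0.48\eta^2$. Since $|f_m|\le1$ on the imaginary
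axis, the part $|\eta|\ge\eta_0$ of the integral is
$\cO(e^{N[S_1(a)-0.3]})$. On the remaining segment we expand $f_nf_{n+j}^2$ by
Lemma~\ref{l:wkb}(ii). The terms have the phases
$\epsilon S_1(\zeta)+\epsilon'S_\lambda(\zeta)+S_1(a-\zeta)$ with
$\epsilon=\pm1$ and $\epsilon'=0,\pm2$. On the segment all of them have the
real part $\re S_1(a-i\eta)$.

If $(\epsilon,\epsilon')\ne(1,2)$, then by (\ref{root}) the $\xi$-derivative of
the real part of the phase is at most $3-a\le-0.45$ for $0\le\xi\le\frac12$.
For these terms we replace the segment by the other three sides of the
rectangle $[0,\frac12]\times[-\eta_0,\eta_0]$. On these sides the real part of
the phase is at most $S_1(a)-0.225$. Therefore
\begin{equation}
\label{reduced}
A_{n+j}=\frac{\sqrt N}{i}\int_{-i\eta_0}^{i\eta_0}
(g_ng_{n+j}^2)(\sqrt N\zeta)\,f_n\big(\sqrt N(a-\zeta)\big)\,d\zeta
+\cO\big(e^{N[S_1(a)-0.2]}\big).
\end{equation}
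The remainder is exponentially smaller than $e^{NF}$. This follows from
(\ref{Flow}) if $\xi_\lambda\le0$, and from $F=S_1(a)+\cO(\delta)$ otherwise.
In the rectangle of Lemma~\ref{l:wkb} the integrand equals
$N^{-1}P(\zeta)e^{N\Phi_\lambda}[1+\cO(N^{-1})]$. Here $P$ is analytic, has
bounded derivatives, and satisfies $P\asymp1$ on the real axis.

Let first $|\xi_\lambda|<\delta$, in which case $h<0$. We move the segment to
$\xi=\xi_\lambda$. In the rectangle $\re r_1\ge\frac12$ and
$\re r_\lambda\ge\frac12$, so (\ref{root}) gives
$\partial_\eta\re\Phi_\lambda\le-(0.9-6\delta)\eta$ for $\eta\ge0$. For small
$\delta$ the two short horizontal connectors are then exponentially negligible,
and Laplace's method gives (\ref{Alow}).

Let now $\xi_\lambda\le-\delta$. Here two saddle points may coalesce, which
leads to an Airy function in the usual way~\cite{CFU}. In the triangle with
vertices $-\frac12$ and $\pm i\eta_0$ we have $\re(\zeta^2+1)\ge\frac14$ and
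$|\im\zeta^2|\le\sqrt3/8$. Hence the arguments of $r_1^{-3}$ and
$r_\lambda^{-3}$ are less than $3\pi/8$ in modulus, and (\ref{third}) yields
\begin{equation}
\label{positive}
\re\Phi_\lambda'''\ge(7/4)^{-3/2}\cos(3\pi/8)-a^{-3}>0.1 .
\end{equation}
We take the contour that leaves $\xi_\lambda$ in the directions
$e^{\pm i\pi/3}$, reaches the imaginary axis, and follows it to $\pm i\eta_0$.
It lies in the triangle. In the variable
$v=[N\Phi_\lambda'''(\xi_\lambda)/2]^{1/3}(\zeta-\xi_\lambda)$,
\[
N(\Phi_\lambda-F)=Xv+Yv^2+v^3/3+\cO(N^{-1/3}|v|^4).
\]
If $h\le0$, then $X=0$ and $0\le Y\le CN^{1/3}$. If $h>0$, then $Y=0$ and $X$
is the bounded quantity in (\ref{Aairy}). On the two rays, Taylor's formula and
(\ref{positive}) give
\[
N\re(\Phi_\lambda-F)\le X|v|/2-Y|v|^2/2-c|v|^3 .
\]
The rays have length at least $2\delta$, and $\re\Phi_\lambda$ keeps decreasing
along the imaginary axis. So the vertical pieces are exponentially negligible.
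By the last bound, replacing $P$ by $P(\xi_\lambda)$ and the exponent by its
cubic part changes the integral in $v$ by $\cO(N^{-1/3}(1+Y)^{-1/2})$. Since
$XY=0$,
\[
\frac1{2\pi i}\int_{\infty e^{-i\pi/3}}^{\infty e^{i\pi/3}}
e^{Xv+Yv^2+v^3/3}\,dv=e^{2Y^3/3}\Ai(Y^2-X).
\]
We conclude that, with some $Q\asymp1$,
\[
A_{n+j}=QN^{-5/6}e^{NF}
\left[e^{2Y^3/3}\Ai(Y^2-X)+\cO\big(N^{-1/3}(1+Y)^{-1/2}\big)\right].
\]
For $h>0$ this is (\ref{Aairy}). For $h\le0$ it implies (\ref{Alow}), because
$e^{2Y^3/3}\Ai(Y^2)\asymp(1+Y)^{-1/2}\ge cN^{-1/6}$.

\emph{4. Stability above $a_N$.} If $h>0$, expansion of $h$ about $(2,a_*)$
with the help of (\ref{hder}) gives
\begin{equation}
\label{X}
X\le\rho-N^{2/3}(a-a_N)/\chi+\cO(N^{-1/3}).
\end{equation}
For $j=n$ we have $\lambda=2-1/N$, and (\ref{X}) holds with equality. The
function $\Ai(-X)$ is positive on $[0,\rho)$ and has a simple zero at $\rho$.
Let $\kappa$ be a sufficiently large constant, and let $a\ge a_N+\kappa/N$.
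Then the bracket in (\ref{Aairy}) is at least $N^{-1/3}$. In the case $h>0$ we
also have $j\asymp N$, so powers of $N$ are negligible compared with $e^{cj}$.
Combining (\ref{gap}) and (\ref{others}) with (\ref{Alow}) or (\ref{Aairy}), we
obtain in all cases
\[
A_{n+j}\ge c\,e^{cj}A_n .
\]
By (\ref{Delta}) and (\ref{others}), $\Delta_j>0$ for all $j\ge J$, where $J$
is independent of $n$ and $a$.

For $j<J$ put $Z(\zeta)=\zeta+r_1(\zeta)$. We have
$2\partial_\lambda S_\lambda|_{\lambda=1}=\ln Z$, and
$\partial_\lambda^2S_\lambda$ is bounded for $\xi\ge\frac13$ and $\lambda$ near
$1$. Hence (\ref{wkb}) gives $f_{n\pm j}/f_n=Z^{\pm j}[1+o(1)]$ in this
half-plane. Let $Z_1=Z(\xi_1)>4/3$ and $Z_2=Z(a-\xi_1)$. Laplace's method on
the line through $\xi_1$ yields
\[
A_{n\pm j}=Z_1^{\pm2j}A_n[1+o(1)],\qquad
B_{n\pm j}=(Z_1/Z_2)^{\pm j}A_n[1+o(1)] .
\]
Thus $B_{n-j}B_{n+j}=A_n^2[1+o(1)]$, while
$T_j\ge(Z_1^{2j}+Z_1^{-2j}-1)A_n[1+o(1)]>1.3A_n$. So these $\Delta_j$ are
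positive too. By Theorem~\ref{t:stab}, the family is stable in the linear limit
for all $a\ge a_N+\kappa/N$.

\emph{5. Instability near $a_N$.} Take $j=n$ and $a=a_N\pm\kappa/N$. Here
$h>0$. By the equality in (\ref{X}), the bracket in (\ref{Aairy}) has opposite
signs at these two points and is at least $N^{-1/3}$ in modulus. By (\ref{gap})
and (\ref{others}), $|A_{2n}|$ is exponentially larger there than $A_n$ and
$|A_0|$. Hence $T_n$ vanishes at an intermediate value of $a$. At that value
$\Delta_n=-B_0B_{2n}<0$ by (\ref{Bpos}), and the family is unstable. We
conclude that $|2\alpha_n^{cr}/\sqrt N-a_N|\le\kappa/N$, which is (\ref{crit}).
\end{proof}

In particular, $\alpha_n^{cr}/\sqrt n\to a_*/\sqrt2\approx2.467$. Formula
(\ref{crit}) is asymptotic and is only rough for the lowest levels. For $n=2$
and $n=5$ its two terms give about $3.0$ and $5.0$, while the values reported
in~\cite{ZK12} are $3.60$ and $5.24$.

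\section{Conclusion}
\label{s:concl}

We have proved that the merging and the stabilization found in~\cite{ZK12} for
a few low levels occur for modes of every order. For strong gain and loss, the
families with $n\le(1/4-\delta)\alpha^2$ form one curve, which alternates
between the defocusing and the focusing medium. Its exponentially small energy
flow is given by Eq.~(\ref{snake}). Every family is stable in the linear limit
above a finite threshold, and for high levels this threshold is given by
Eq.~(\ref{crit}).

The stability established here is spectral, and the admissible amplitude
depends on $n$ and $\alpha$. We make no claim about stability along the whole
arcs of Theorem~\ref{t:merge}. A proof of merging for moderate $\alpha$, or for
the levels beyond $\alpha^2/4$, remains open.

\begin{thebibliography}{99}
\bibitem{BB} C. M. Bender and S. Boettcher, Phys. Rev. Lett. {\bf 80}, 5243
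(1998).
\bibitem{KYZ} V. V. Konotop, J. Yang, and D. A. Zezyulin, Rev. Mod. Phys.
{\bf 88}, 035002 (2016).
\bibitem{Znojil} M. Znojil, Phys. Lett. A {\bf 259}, 220 (1999).
\bibitem{MSV} B. Mityagin, P. Siegl, and J. Viola, J. Funct. Anal. {\bf 272},
3129 (2017); arXiv:1309.3751.
\bibitem{ZK12} D. A. Zezyulin and V. V. Konotop, Phys. Rev. A {\bf 85}, 043840
(2012); arXiv:1201.6638.
\bibitem{ZAKP} D. A. Zezyulin, G. L. Alfimov, V. V. Konotop, and
V. M. P\'erez-Garc\'ia, Phys. Rev. A {\bf 78}, 013606 (2008); arXiv:0804.4592.
\bibitem{DS} T. Dohnal and P. Siegl, J. Math. Phys. {\bf 57}, 093502 (2016);
arXiv:1504.00054.
\bibitem{ZK16} D. A. Zezyulin and V. V. Konotop, Symmetry {\bf 8}, 72 (2016);
arXiv:1506.08756.
\bibitem{GP} C. Gallo and D. Pelinovsky, Stud. Appl. Math. {\bf 133}, 398
(2014); arXiv:1405.7072.
\bibitem{CP} A. Chernyavsky and D. E. Pelinovsky, Physica D {\bf 371}, 48
(2018).
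\bibitem{MZ} G. Meng and M. Zhao, arXiv:2610.02984 (2026).
\bibitem{AKFC} V. Achilleos, P. G. Kevrekidis, D. J. Frantzeskakis, and
R. Carretero-Gonz\'alez, Phys. Rev. A {\bf 86}, 013808 (2012); arXiv:1202.1310.
\bibitem{Olver} F. W. J. Olver, \emph{Asymptotics and Special Functions}
(Academic Press, New York, 1974).
\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. {\bf 8}, 321
(1971).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}
(Springer, Berlin, 1966).
\bibitem{Agmon} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of
Second-Order Elliptic Equations} (Princeton University Press, Princeton, 1982).
\bibitem{CFU} C. Chester, B. Friedman, and F. Ursell, Proc. Cambridge Philos.
Soc. {\bf 53}, 599 (1957).
\end{thebibliography}

\end{document}
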